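\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs,xspace,xcolor,tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ALG}{\textsf{ALG}}
\newcommand{\OPT}{\textsf{OPT}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\algoname}{\textsc{Layered Pricing}\xspace}

\title{Weighted Packet Switching, Layer by Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal deterministic competitive ratio for weighted packets in
combined input and output queued (CIOQ) switches with large output buffers. It is
$c^*=3.146\ldots$, the larger root of $c=2+\ln c$. Our \algoname algorithm is
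$(c^*+O(1/\sqrt B))$-competitive when the output queues have capacity at least $B$,
and is $4$-competitive on every switch. No deterministic algorithm achieves a ratio
below $c^*$ on all switches with large output queues. The best previous bounds were
$5.83$, by Al-Bawani, Englert, and Westermann (Algorithmica 2018), and $2$.

\algoname slices packet weights into layers and posts a price for each output queue in
each layer. It then schedules a matching that is heaviest after subtracting the prices.
The analysis reduces to one inequality about a single queue with unit packets. The same
approach improves the ratio for buffered crossbar switches from $14.83$ to $11.1$.
\end{abstract}

\section{Introduction}

A network switch moves packets from its input ports to its output ports through a fabric
that can realize only one matching at a time. Packets that cannot be served at once wait
in buffers of limited size, and some are lost when the traffic is bursty. Under
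quality-of-service guarantees, packets also differ in value, represented by a weight.
The switch must decide which packets to keep and which matchings to schedule without
knowing the future traffic. How much of the optimal total weight can it deliver?

The \emph{combined input and output queued} (CIOQ) switch is a standard model for this
question. It has buffers on both sides of the fabric, and the fabric may run faster than
the links. An online algorithm is measured by its \emph{competitive ratio}, the worst-case
ratio of the optimal offline throughput to its own. For packets of unit weight,
\cite{KR06} gave a $3$-competitive algorithm. For arbitrary weights, \cite{KR08} gave a
$6$-competitive algorithm, and \cite{AEW18} improved the ratio to
$3+2\sqrt2\approx5.83$. To our knowledge, this is the best existing upper bound.

Much less is known on the negative side. The best lower bound that we know of for
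deterministic algorithms is $2$. It comes from multi-queue switches \cite{AR05}, and uses
neither the weights nor the output buffers. In particular, it does not tell whether
weighted packets are any harder than unit packets. \cite{AEW18} left the gap between the
upper and lower bounds as an open problem.

\subsection{Our Contributions}

We close this gap for switches with large output buffers, and narrow it for all switches.
Throughout the paper, $c^*=3.1461\ldots$ is the larger root of $c=2+\ln c$.

\begin{tcolorbox}[colback=gray!15,colframe=gray!15]
\textbf{Main Theorem.~} There is a deterministic polynomial-time online algorithm for
weighted packets in CIOQ switches with competitive ratio at most
\[
   \min\Big\{\,4,\ c^*+\frac{11}{\sqrt B}\,\Big\},
\]
where $B$ is the smallest capacity of an output queue. The speedup, the number of ports,
and the capacities of the input queues are arbitrary.
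\end{tcolorbox}

The algorithm is called \algoname. It views a packet of weight $w$ as a stack of layers
$\ell\in(0,w]$. The formal definition is in Section~\ref{sec:algorithm}.

\begin{tcolorbox}[title=\algoname]
\begin{itemize}[itemsep=0pt,leftmargin=*]
\item Every queue keeps its heaviest packets and releases the heaviest one first.
\item Every output port $j$ posts a \emph{price} $\pi_j(\ell)$ for each layer $\ell$.
The price rises as the upcoming transmission times of $j$ fill up with packets of weight
at least $\ell$.
\item In every cycle, schedule a maximum-weight matching for the \emph{perturbed weights}
$\int_0^{h_{ij}}(1-\pi_j(\ell))\dd\ell$, where $h_{ij}$ is the largest weight waiting to
go from input port $i$ to output port $j$.
\end{itemize}
\end{tcolorbox}

The main difficulty with weights is that moving a packet into a full output queue has a
hidden cost. The switch discards a lighter packet that it has already moved, while the
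optimum may have kept that packet at its input port and will deliver it later. Existing
algorithms handle this by forbidding a move unless it improves the output queue by a fixed
factor, and otherwise give each move its full weight. We instead let the state of the
output queue enter the priority of the move. The price of a full layer exceeds $1$, so
such a layer contributes negatively. Section~\ref{sec:existing} compares the two
approaches.

Each output port sets its prices on its own, and each layer is priced independently of the
others. The analysis therefore separates into one inequality per output port and layer.
Layered accounting and exponential prices are known tools from online allocation with
free disposal and with buyback \cite{FKMMP09,DHKMY16,EFN23}. Our contribution is to bring
the switch into a form to which they apply without loss. In particular, a queue regains
capacity one unit at a time, which is too coarse for exponential prices. We resolve this
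by pricing blocks of transmission times.

We complement the algorithm with a matching hardness result.

\begin{tcolorbox}[colback=gray!15,colframe=gray!15]
\textbf{Hardness Result.~} For every $\rho<c^*$ and every sufficiently large $B$, there is
a CIOQ switch with output queues of capacity $B$ on which no deterministic algorithm is
$\rho$-competitive.
\end{tcolorbox}

Since $c^*>3$, weighted packets are strictly harder than unit packets. The two results
settle the optimal ratio as $B$ grows. They do not settle it for small $B$: the worst-case
ratio over all switches lies between $c^*$ and $4$.

Finally, we give two variants. One uses only greedy maximal matchings, as the algorithm of
\cite{AEW18} does. The other is for buffered crossbar switches. See Table~\ref{tab:summary}.

\begin{table}[ht]
\centering
\caption{Deterministic competitive ratios for weighted packets (new bounds in bold)}
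\label{tab:summary}
\medskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcc}
\toprule
& Upper Bound & Lower Bound\\
\midrule
CIOQ, large output buffers & $5.83$ \cite{AEW18} $\to$ $\mathbf{c^*+O(1/\sqrt B)}$
  & $2$ \cite{AR05} $\to$ $\mathbf{c^*}$\\
CIOQ, all switches & $5.83$ \cite{AEW18} $\to$ $\mathbf{4}$
  & $2$ \cite{AR05} $\to$ $\mathbf{c^*}$\\
CIOQ, greedy matchings & $5.83$ \cite{AEW18} $\to$ $\mathbf{4.5}$ & \\
Buffered crossbar & $14.83$ \cite{AEW18} $\to$ $\mathbf{11.1}$ & \\
\bottomrule
\end{tabular}
\end{table}

\subsection{Further Related Works}

\paragraph{Multi-Queue and FIFO Switches.}
A multi-queue switch has a single output port and no output buffer. For unit packets and
large buffers, its optimal deterministic ratio tends to $\frac{e}{e-1}$ \cite{AS05,AL06}.
The upper bound of \cite{AL06} goes through online fractional matching. The zero-one
principle of \cite{AR04} reduces the analysis of comparison-based policies to two weight
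classes. Our algorithm is not comparison-based, but its individual queues are, and we
analyze them in the same spirit. For CIOQ switches whose queues must be first-in-first-out
(FIFO), \cite{AR06} gave an $8$-competitive algorithm, and \cite{KKS12} improved the ratio
to $7.47$. Our hardness result applies to that model too. See \cite{Gol10} for a survey.

\paragraph{Free Disposal and Buyback.}
In online allocation with free disposal \cite{FKMMP09}, a resource may drop earlier items
for heavier ones. Integrating over weight thresholds is a standard way to analyze this
model \cite{DHKMY16}. In the buyback problem \cite{BHK09,CFMP09}, dropping an item costs
$f$ times its weight. \cite{BK09} found the optimal randomized ratio for a single resource.
\cite{EFN23} gave optimal algorithms for matching with large capacities, using prices that
are exponential in the load at each threshold. Our price function is a discrete analog of
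theirs, in the manner of the $b$-matching algorithm of \cite{KP00}. The constant $c^*-1$
equals the ratio of \cite{BK09} at $f=1/(c^*-1)$, and our hard instance simulates their
sequence of slowly increasing weights inside a switch. All proofs below are self-contained.

\section{Preliminary}

\paragraph{Model.}
A CIOQ switch has $N$ input ports and $N$ output ports. There is an \emph{input queue}
$Q_{ij}$ for each input port $i$ and output port $j$, and an \emph{output queue} $Q_j$ for
each output port $j$. Every queue has a positive integer capacity. Let $B_j$ be the
capacity of $Q_j$, and let $B=\min_jB_j$. The switch also has a positive integer
\emph{speedup} $s$. Each time step $t=1,2,\dots$ has three phases.
\begin{itemize}[itemsep=0pt]
\item \emph{Arrival.} Packets arrive one by one. Each has a positive weight and a pair of
ports $(i,j)$, and is offered to $Q_{ij}$.
\item \emph{Scheduling.} There are $s$ \emph{cycles}. In each cycle, the algorithm chooses
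a matching between input and output ports. For each matched pair $(i,j)$, it moves one
packet out of $Q_{ij}$ and offers it to $Q_j$.
\item \emph{Transmission.} Each output queue transmits at most one packet.
\end{itemize}
A queue may release its packets in any order, and may discard a packet at any time. It may
never exceed its capacity. The input is finite, and the switch keeps running after the last
arrival.

Let $\ALG$ and $\OPT$ be the total weights transmitted by the online algorithm and by an
optimal offline schedule. The algorithm is $\rho$-competitive if $\OPT\le\rho\cdot\ALG$ for
every input. We imagine that the algorithm and the optimum run side by side, each on its
own copy of the switch.

\paragraph{Offline Optimum.}
We may assume that the optimum accepts only packets that it eventually transmits. We may
further assume that its output queues are FIFO and transmit whenever they are non-empty,
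since this only lowers their occupancy. A packet entering $Q_j$ then has at most $B_j-1$
packets ahead of it.

\begin{fact}\label{fact:opt}
A packet that the optimum moves to $Q_j$ in step $t$ is transmitted in one of the steps
$t,\dots,t+B_j-1$.
\end{fact}

\paragraph{Layers.}
For a \emph{layer} $\ell>0$, a packet is \emph{$\ell$-heavy} if its weight is at least
$\ell$. The total weight of a set of packets is the integral over $\ell$ of the number of
its $\ell$-heavy packets.

All queues of our algorithms are \emph{heaviest-first}. Such a queue accepts every packet
offered to it, and then discards a lightest packet if it is over capacity. It always
releases a heaviest packet, called its \emph{head}. The head weight of an empty queue is $0$.

\begin{fact}\label{fact:count}
Let $x$ be the number of $\ell$-heavy packets in a heaviest-first queue of capacity $b$.
Offering an $\ell$-heavy packet changes $x$ to $\min\{x+1,b\}$, and offering a lighter
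packet leaves $x$ unchanged. A released packet is $\ell$-heavy if and only if $x>0$, in
which case $x$ drops by one.
\end{fact}

The next lemma compares the two copies of a queue. It is a layered form of the usual
charging argument for greedy queues (see, e.g., \cite{AR05}). We write $z^+=\max\{z,0\}$.

\begin{lemma}\label{lem:queue}
Fix a layer $\ell$ and a queue of capacity $b$ that is not an output queue, and suppose that
the algorithm runs it heaviest-first. Mark some packets that enter the optimum's copy.
Suppose that whenever a marked packet enters, the algorithm's copy either is offered an
$\ell$-heavy packet at the same moment or holds $b$ of them. Then the number of marked
packets is at most $g+u$, where
\begin{itemize}[itemsep=0pt]
\item $g$ is the number of $\ell$-heavy packets that the algorithm moves out of its copy; and
\item $u$ is the number of packets that the optimum moves out of its copy at moments when
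the algorithm's head weight is at least $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x$ be the number of $\ell$-heavy packets in the algorithm's copy, and let $y$ be the
number of marked packets in the optimum's copy. Consider $\Phi=(y-x)^+$, which is initially
zero. When a marked packet enters, either $x$ and $y$ both grow by one, or $x=b\ge y$
afterwards. Other offers neither raise $y$ nor lower $x$. Hence $\Phi$ grows only when the
algorithm moves out an $\ell$-heavy packet, and its total increase is at most $g$.

The optimum eventually moves out every marked packet. At most $u$ of them leave when $x>0$.
Each of the others leaves when $x=0$, which lowers $\Phi$ by one. Since $\Phi\ge0$, this
happens at most $g$ times.
\end{proof}

\section{Layered Pricing}\label{sec:algorithm}

The algorithm has three parameters:
\begin{itemize}[itemsep=0pt]
\item a \emph{block length} $m$, which is a positive integer;
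\item a non-decreasing \emph{price function} $p:\{0,1,\dots,m\}\to\mathbb R_{\ge0}$ with
$p(0)=0$; and
\item a \emph{$\mu$-approximate scheduler}, for some $\mu\ge1$.
\end{itemize}
Given a weighted bipartite graph, the scheduler returns a matching of positive-weight edges
whose weight is at least $1/\mu$ times the maximum. A maximum-weight matching algorithm is
$\mu$-approximate for every $\mu\ge1$. The greedy algorithm is $2$-approximate.

\paragraph{Counters and Prices.}
Partition the time steps into consecutive \emph{blocks} of $m$ steps. In step $t$, the
\emph{window} of output port $j$ is the set of blocks that intersect $\{t,\dots,t+B_j-1\}$.
For every output port $j$, block $k$, and layer $\ell$, keep a \emph{counter}
$n_j(k,\ell)\in\{0,\dots,m\}$, initially zero. The current price is
\[
   \pi_j(\ell)=p\Big(\min_{k\text{ in the window of }j}n_j(k,\ell)\Big).
\]
Whenever the algorithm moves a packet of weight $w$ to $Q_j$, it does the following in every
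layer $\ell\le w$. It finds the earliest block in the window with the smallest counter. If
this counter is less than $m$, it increments the counter, and we say that the packet is
\emph{counted} in layer $\ell$.

\paragraph{Scheduling.}
All queues are heaviest-first, and every non-empty output queue transmits in every step.
At the beginning of a cycle, let $h_{ij}$ be the head weight of $Q_{ij}$, and define the
\emph{perturbed weight}
\begin{equation}\label{eq:perturbed}
   \hat w_{ij}=\int_0^{h_{ij}}\big(1-\pi_j(\ell)\big)\dd\ell .
\end{equation}
Run the scheduler on these weights, and move the head of $Q_{ij}$ for each matched pair
$(i,j)$.

\bigskip

The counters serve only to set the prices. They do not reserve transmission times, and the
output queues ignore them. As functions of $\ell$, they are step functions whose
breakpoints are packet weights. Thus each cycle takes polynomially many arithmetic
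operations. Further, a block with zero counters enters the window of $j$ every $m$ steps.
At that moment all prices of $j$ are zero, so every non-empty $Q_{ij}$ has positive
perturbed weight and some packet is moved. It follows that the switch eventually becomes
empty.

\subsection{Terminologies and Notations}

We index the cycles of the whole run by $\tau$, and write $h_{ij}(\tau)$,
$\hat w_{ij}(\tau)$, and $\pi_j(\tau,\ell)$ for the values at the beginning of cycle $\tau$.
An output port receives at most one packet per cycle, so we may identify its incoming
packets with cycles.

\begin{definition}
For an output port $j$ and a layer $\ell$, let
\begin{itemize}[itemsep=0pt]
\item $I_j(\ell)$ be the set of cycles in which the algorithm moves an $\ell$-heavy packet
to $Q_j$;
\item $O_j$ be the set of cycles in which the optimum moves a packet, of any weight, to $Q_j$;
\item $C_j(\ell)$ be the number of packets moved to $Q_j$ that are counted in layer $\ell$; and
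\item $T_j(\ell)$ be the number of $\ell$-heavy packets that the algorithm transmits from $Q_j$.
\end{itemize}
\end{definition}

With this notation,
\begin{equation}\label{eq:alg}
   \ALG=\sum_j\int_0^\infty T_j(\ell)\dd\ell .
\end{equation}

\subsection{An Upper Bound for the Optimum}

Let $G$ be the total weight that the algorithm moves out of its input queues. This includes
packets that its output queues later discard. Let $M_\tau$ and $M^*_\tau$ be the matchings
of the algorithm and the optimum in cycle $\tau$, and define
\[
   H=\sum_\tau\sum_{(i,j)\in M^*_\tau}h_{ij}(\tau).
\]

\begin{lemma}\label{lem:input}
We have $\OPT\le G+H$.
\end{lemma}

\begin{proof}
Fix an input queue and a layer $\ell$, and mark all $\ell$-heavy packets that the optimum
accepts into this queue. Each of them is offered to the algorithm's copy at the same moment,
so Lemma~\ref{lem:queue} applies. Integrate its conclusion over $\ell$ and sum over the
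input queues. The marked packets give $\OPT$, the terms $g$ give $G$, and the terms $u$
give $H$.
\end{proof}

The scheduler lets us bound $H$, after which the input ports disappear from the analysis.

\begin{lemma}[Layered Upper Bound]\label{lem:layered}
We have
\[
   \OPT\le\sum_j\int_0^\infty\bigg[
   \underbrace{\sum_{\tau\in I_j(\ell)}\big(1+\mu-\mu\,\pi_j(\tau,\ell)\big)}_{\text{\rm moves of the algorithm}}
   +\underbrace{\sum_{\tau\in O_j}\pi_j(\tau,\ell)}_{\text{\rm moves of the optimum}}
   \bigg]\dd\ell .
\]
\end{lemma}

\begin{proof}
Prices are non-negative, so \eqref{eq:perturbed} gives
$h_{ij}(\tau)\le\hat w_{ij}(\tau)+\int_0^\infty\pi_j(\tau,\ell)\dd\ell$. The integral is
finite because prices vanish above the largest packet weight. Since $M^*_\tau$ is a matching
and the scheduler is $\mu$-approximate,
\[
   \sum_{(i,j)\in M^*_\tau}\hat w_{ij}(\tau)\le\mu\sum_{(i,j)\in M_\tau}\hat w_{ij}(\tau).
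\]
Summing over the cycles, and expanding the perturbed weights of $M_\tau$ by
\eqref{eq:perturbed}, we get
\begin{equation}\label{eq:heads}
   H\le\sum_j\int_0^\infty\bigg[\mu\sum_{\tau\in I_j(\ell)}\big(1-\pi_j(\tau,\ell)\big)
   +\sum_{\tau\in O_j}\pi_j(\tau,\ell)\bigg]\dd\ell .
\end{equation}
Add $G=\sum_j\int_0^\infty|I_j(\ell)|\dd\ell$ and apply Lemma~\ref{lem:input}.
\end{proof}

\subsection{Choosing the Price Function}\label{sec:price}

In Lemma~\ref{lem:layered}, a move at price $\pi$ contributes $a-\mu\pi$ to its layer, where
$a=1+\mu$. We treat $a>0$ as a free parameter, because Section~\ref{sec:crossbar} needs a
different value. Two requirements determine $p$. A packet that is not counted should
contribute nothing. Every counted packet should have the same total cost, where raising a
counter from $n$ to $n+1$ costs an extra $m(p(n+1)-p(n))$ to cover the optimum's $m$
transmissions in that block. Accordingly, let
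\begin{equation}\label{eq:price}
   \lambda=\Big(1+\frac\mu m\Big)^m,\qquad
   p(n)=\frac a\mu\cdot\frac{(1+\mu/m)^n-1}{\lambda-1}.
\end{equation}

\begin{lemma}\label{lem:price}
The function in \eqref{eq:price} is increasing, with $p(0)=0$ and $a-\mu\,p(m)=0$. For
$0\le n<m$,
\[
   a-\mu\,p(n)+m\big(p(n+1)-p(n)\big)=\frac{a\lambda}{\lambda-1}.
\]
\end{lemma}

\begin{proof}
The first sentence is immediate. For the identity, note that
\[
   m\big(p(n+1)-p(n)\big)=\frac{a\,(1+\mu/m)^n}{\lambda-1}=\mu\,p(n)+\frac a{\lambda-1}.
   \qedhere
\]
\end{proof}

For $a=1+\mu$ and large $m$, the cost per counted packet tends to $(1+\mu)/(1-e^{-\mu})$.
This is minimized when $e^\mu=2+\mu$, and the minimum is $c^*$. We will write
\begin{equation}\label{eq:kappa}
   \kappa=\ln c^*=c^*-2=1.1461\ldots
\end{equation}
for the minimizer. Since $\kappa>1$, we will be charging a maximum-weight matching as if it
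were only $\kappa$-approximate. This looks wasteful, but it costs nothing on inputs where
the algorithm's moves have perturbed weight close to zero. Section~\ref{sec:hardness} shows
that it does not affect the limiting ratio.

\section{Competitive Analysis}\label{sec:analysis}

In this section, the algorithm uses the price function \eqref{eq:price}. We bound the
integrand of Lemma~\ref{lem:layered} by the number of counted packets, and then compare that
number with the number of transmissions.

\subsection{Charging to the Counters}

\begin{lemma}\label{lem:charge}
For every output port $j$ and layer $\ell$,
\[
   \sum_{\tau\in I_j(\ell)}\big(a-\mu\,\pi_j(\tau,\ell)\big)+\sum_{\tau\in O_j}\pi_j(\tau,\ell)
   \le\frac{a\lambda}{\lambda-1}\cdot C_j(\ell).
\]
\end{lemma}

\begin{proof}
Let $\bar n_k$ be the final value of the counter $n_j(k,\ell)$. Consider a cycle
$\tau\in O_j$, and let $k$ be the block in which the optimum transmits the packet that it
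moves to $Q_j$ in this cycle. By Fact~\ref{fact:opt}, block $k$ is in the window during
cycle $\tau$. Counters never decrease and $p$ is increasing, so
$\pi_j(\tau,\ell)\le p(\bar n_k)$. The optimum transmits at most $m$ packets from $Q_j$ in
each block. Therefore
\[
   \sum_{\tau\in O_j}\pi_j(\tau,\ell)\le\sum_km\,p(\bar n_k)
   =\sum_k\sum_{n=0}^{\bar n_k-1}m\big(p(n+1)-p(n)\big).
\]
The terms on the right correspond one-to-one to the counted packets. A packet that raises a
counter from $n$ to $n+1$ is moved at price $p(n)$, because that counter was the smallest in
the window. By Lemma~\ref{lem:price}, its term here and its term in the sum over $I_j(\ell)$
add up to $a\lambda/(\lambda-1)$. A packet of $I_j(\ell)$ that is not counted is moved at
price $p(m)$, and contributes $a-\mu\,p(m)=0$.
\end{proof}

\subsection{From Counters to Transmissions}

A window may extend beyond the next $B_j$ steps at both ends. Hence a counted packet may
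still overflow the real queue. The next lemma shows that this loses little when blocks are
short compared with the queue.

\begin{lemma}\label{lem:transmit}
For every output port $j$ and layer $\ell$,
\[
   C_j(\ell)\le\Big(1+\frac{2(m-1)}{B_j}\Big)\cdot T_j(\ell).
\]
\end{lemma}

\begin{proof}
Let $x$ be the number of $\ell$-heavy packets in the algorithm's $Q_j$, which evolves as in
Fact~\ref{fact:count}. A \emph{busy period} is a maximal interval of steps in each of which
$Q_j$ transmits an $\ell$-heavy packet. We have $x=0$ at the beginning and at the end of a
busy period. Every $\ell$-heavy packet is offered to $Q_j$ during some busy period. It thus
suffices to prove the inequality for the packets counted and transmitted in one busy period.
Say that an \emph{overflow} occurs when an $\ell$-heavy packet is offered while $x=B_j$.

If the period has no overflow, then it has as many $\ell$-heavy transmissions as
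$\ell$-heavy offers, and the inequality holds.

Otherwise, let $t_0$ be the first step of the period, and let $t_1$ be its last step with an
overflow. Let $K$ be the number of $\ell$-heavy packets offered in the period after step
$t_1$. There are $t_1-t_0$ transmissions in the period before step $t_1$. We have $x=B_j$
after the scheduling phase of step $t_1$, and each of the $K$ later offers raises $x$. So the
number of transmissions in the period is exactly
\[
   (t_1-t_0)+B_j+K .
\]
The packets counted in steps $t_0,\dots,t_1$ increment blocks that intersect
$\{t_0,\dots,t_1+B_j-1\}$. These blocks have total length at most $(t_1-t_0)+B_j+2(m-1)$, and
no counter exceeds the length of its block. So the number of packets counted in the period is
at most
\[
   (t_1-t_0)+B_j+2(m-1)+K .
\]
The two quantities differ by $2(m-1)$, and the first is at least $B_j$.
\end{proof}

\subsection{Proof of Main Theorem}

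\begin{theorem}\label{thm:general}
With a $\mu$-approximate scheduler, block length $m$, and the price function
\eqref{eq:price} for $a=1+\mu$, the competitive ratio of \algoname is at most
\[
   \frac{(1+\mu)\lambda}{\lambda-1}\cdot\Big(1+\frac{2(m-1)}B\Big).
\]
\end{theorem}

\begin{proof}
Bound the integrand of Lemma~\ref{lem:layered} by Lemmas~\ref{lem:charge}
and~\ref{lem:transmit}, and use \eqref{eq:alg} and $B_j\ge B$.
\end{proof}

\begin{theorem}[Main Theorem]\label{thm:main}
With maximum-weight matchings, \algoname is $4$-competitive for $\mu=1$ and $m=1$. It is
$(c^*+11/\sqrt B)$-competitive for $\mu=\kappa$ and $m=\lceil\sqrt B/2\rceil$. With greedy
matchings, it is $4.5$-competitive for $\mu=2$ and $m=1$.
\end{theorem}

\begin{proof}
For $m=1$ we have $\lambda=1+\mu$, and the bound of Theorem~\ref{thm:general} is
$(1+\mu)^2/\mu$. This equals $4$ for $\mu=1$ and $4.5$ for $\mu=2$.

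Now let $\mu=\kappa$. Bernoulli's inequality gives $\lambda\ge1+\kappa$. From
$\ln(1+z)\ge z-z^2/2$ for $z\ge0$, we also get
\[
   \lambda\ge e^{\kappa-\kappa^2/(2m)}\ge c^*\Big(1-\frac{\kappa^2}{2m}\Big).
\]
Since $1+\kappa=c^*-1$ by \eqref{eq:kappa},
\[
   \frac{(1+\kappa)\lambda}{\lambda-1}=c^*+\frac{c^*-\lambda}{\lambda-1}
   \le c^*\Big(1+\frac\kappa{2m}\Big).
\]
Our choice of $m$ satisfies $2m\ge\sqrt B$ and $2(m-1)\le\sqrt B$. Hence the competitive
ratio is at most
\[
   c^*\Big(1+\frac\kappa{\sqrt B}\Big)\Big(1+\frac1{\sqrt B}\Big)
   \le c^*+\frac{c^*(2\kappa+1)}{\sqrt B}\le c^*+\frac{11}{\sqrt B}. \qedhere
\]
\end{proof}

The algorithm knows $B$, so it can use whichever of the first two settings has the better
guarantee.

\section{Hardness Results}\label{sec:hardness}

This section shows that the constant $c^*$ cannot be improved. The instance uses a single
output port and input queues of capacity one. The offline schedules in the proof never
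reorder packets or discard accepted ones, so the result also holds for FIFO switches. It
holds even if the competitive guarantee allows an additive constant.

\begin{theorem}\label{thm:hardness}
For every $\rho<c^*$ and every sufficiently large $B$, there is a CIOQ switch with output
queues of capacity $B$ on which no deterministic algorithm satisfies
$\OPT\le\rho\cdot\ALG+\beta$ for all inputs, for any constant $\beta$.
\end{theorem}

\subsection{The Hard Instance}

\paragraph{Parameters.}
We may assume $\rho\ge1$. Let $\varepsilon=\frac12(1-\rho/c^*)$, so that
$0<\varepsilon<\frac12$. For a positive integer $J$, let
\[
   r=e^{\kappa/J},\qquad S=\sum_{d\ge0}r^{-d}=\frac1{1-1/r}.
\]
Note that $r^J=c^*$, and that $S\to\infty$ as $J\to\infty$. Fix $J$, and then an integer $n$,
such that
\begin{equation}\label{eq:choice}
   \rho\,(S+\kappa)\le c^*S,\qquad n\varepsilon>4S^2 .
\end{equation}
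Let $q=\lceil\sqrt B\rceil$, and suppose that $B$ is large enough that
\begin{equation}\label{eq:large}
   4q^2\le5B,\qquad \rho\,(4n+1)\,q+1\le\varepsilon B .
\end{equation}
The switch has $N=q+4q^2n$ ports on each side and speedup $q$. Its input queues have capacity
$1$, and its output queues have capacity $B$. Suppose for contradiction that a deterministic
algorithm satisfies $\OPT\le\rho\cdot\ALG+\beta$ on this switch.

\paragraph{Arrivals.}
All packets are destined for output port $1$. There are $n$ \emph{stages} of $4q$ steps each.
The packets of stage $i$ have weight $w_i=\max\{1,\beta\}\cdot r^i$. In every step, $q$ input
queues are \emph{active}, and each of them receives one packet.

If the algorithm moves a packet out of an active queue, then that queue \emph{retires} at the
end of the step, and an unused queue becomes active in its place. A retired queue receives no
more packets. We call the packet that arrived at it in that step a \emph{final} packet. All
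other packets are \emph{spare}. At most $4q^2n$ queues retire, so there are enough ports.

Let $k_i$ be the number of final packets in stage $i$. The algorithm can move at most one
packet out of an input queue in a step. Hence $k_i$ is also the number of packets that it
moves in stage $i$, and each of these has weight at most $w_i$.

Since the algorithm is deterministic, this construction defines a fixed sequence of arrivals.
Let $\ALG_i$ and $\OPT_i$ refer to the input that consists of the first $i$ stages. Let $Y_i$
be the total weight in the algorithm's output queue at the end of stage $i$.

\begin{lemma}\label{lem:hard-alg}
For every stage $i$, we have $\OPT_i\le\rho\,Y_i+\varepsilon Bw_i$.
\end{lemma}

\begin{proof}
By the end of stage $i$, the algorithm has transmitted at most $4qn$ packets. Its retired and
unused queues are empty, so it holds at most $q$ packets in its input queues. All weights so
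far are at most $w_i$. Therefore $\ALG_i\le Y_i+(4n+1)\,q\,w_i$. The lemma follows from
$\OPT_i\le\rho\cdot\ALG_i+\beta$, together with $\beta\le w_i$ and \eqref{eq:large}.
\end{proof}

\begin{lemma}\label{lem:hard-opt}
For every stage $i$, we have $k_i\le4B$ and $\OPT_i\ge Bw_i+\sum_{l\le i}k_lw_l$.
\end{lemma}

\begin{proof}
Consider the following offline schedule for the first $i$ stages. Select $B$ spare packets of
stage $i$, or all of them if there are fewer. Accept the selected packets and all final
packets, and reject the rest. Move each selected packet to the output queue in the step in
which it arrives. This is feasible because at most $q$ packets arrive per step, the speedup is
$q$, and at most $B$ packets are selected. Leave each final packet in its input queue, which
receives nothing afterwards. After stage $i$, drain the output queue, and then deliver the
final packets one per step.

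Suppose that stage $i$ has fewer than $B$ spare packets. Then this schedule delivers all
$4q^2\ge4B$ packets of the stage, so $\OPT_i\ge4Bw_i$. But $Y_i\le Bw_i$, so
Lemma~\ref{lem:hard-alg} gives $\OPT_i\le(\rho+\varepsilon)Bw_i<4Bw_i$, a contradiction.

Thus stage $i$ has at least $B$ spare packets, and the schedule achieves the claimed weight.
Moreover, $k_i\le4q^2-B\le4B$ by \eqref{eq:large}.
\end{proof}

\subsection{Averaging over the Stages}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
The output queue holds at most $B$ packets, and a packet of weight $w$ satisfies
$w\le\theta+(w-\theta)^+$ for every $\theta\ge0$. Taking $\theta=w_i/c^*$ gives
\[
   Y_i\le\frac{Bw_i}{c^*}+\sum_{l\le i}k_l\Big(w_l-\frac{w_i}{c^*}\Big)^+ .
\]
Let $x_l=k_l/B\in[0,4]$. Combine this bound with Lemmas~\ref{lem:hard-alg}
and~\ref{lem:hard-opt}, and divide by $Bw_i$. Since $1-\rho/c^*=2\varepsilon$, we obtain
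\begin{equation}\label{eq:stage}
   \varepsilon+\sum_{l\le i}x_l\,r^{l-i}\le\rho\sum_{l\le i}x_l\Big(r^{l-i}-\frac1{c^*}\Big)^+
   \qquad\text{for }i=1,\dots,n .
\end{equation}

We now sum \eqref{eq:stage} over $i$. On the left, the coefficient of $x_l$ is
$\sum_{d=0}^{n-l}r^{-d}=S-S\,r^{-(n-l+1)}$. Using $x_l\le4$, the left-hand sides add up to at
least
\[
   n\varepsilon+S\sum_lx_l-4S^2 .
\]
On the right, $r^{-d}\le1/c^*$ for $d\ge J$. So the coefficient of $x_l$ is at most $\rho$
times
\[
   \sum_{d=0}^{J-1}\Big(r^{-d}-\frac1{c^*}\Big)
   =\frac{(c^*-1)S-J}{c^*}
   =\frac{S+(\kappa S-J)}{c^*}
   \le\frac{S+\kappa}{c^*}.
\]
Here we used $c^*-1=1+\kappa$, and $S=1+\frac1{e^{\kappa/J}-1}\le1+\frac J\kappa$. By the
first inequality of \eqref{eq:choice}, the right-hand sides add up to at most $S\sum_lx_l$.
We conclude that $n\varepsilon\le4S^2$, which contradicts the second inequality of
\eqref{eq:choice}.
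\end{proof}

\section{Discussion}

This section relates \algoname to earlier algorithms, and applies it to a second switch
architecture.

\subsection{Existing Algorithms}\label{sec:existing}

\paragraph{Threshold Rules.}
Let $\theta_j$ be the smallest weight in $Q_j$ if that queue is full, and $0$ otherwise. The
algorithms of \cite{KR08,AEW18} allow the pair $(i,j)$ only if $h_{ij}$ exceeds a fixed
multiple of $\theta_j$. They then give the pair weight $h_{ij}$. A move that barely passes the
test can therefore block a move of almost the same weight into an empty queue.

\paragraph{Subtracting the Threshold.}
Consider \algoname with $m=1$ and $\mu=1$. Its price is $2$ in the layers $\ell\le\theta_j$
and $0$ above them. So it allows the pair $(i,j)$ when $h_{ij}>2\theta_j$, and gives it weight
$h_{ij}-2\theta_j$. Subtracting the threshold from the priority is all that is needed for the
ratio $4$. Longer blocks let the price rise gradually before the queue is full, and this
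brings the ratio down to $c^*$.

\subsection{Buffered Crossbar Switches}\label{sec:crossbar}

A \emph{buffered crossbar switch} has an additional \emph{crosspoint queue} $X_{ij}$, of
arbitrary positive capacity, between $Q_{ij}$ and $Q_j$. Each cycle has two halves. In the
first half, each input port $i$ may move one packet from some $Q_{ij}$ to $X_{ij}$. In the
second half, each output port $j$ may move one packet from some $X_{ij}$ to $Q_j$. The best
previous ratio for weighted packets is $14.83$ \cite{AEW18}.

We apply \algoname twice. Let $\phi=\frac{1+\sqrt5}2$, so that $1+\phi=\phi^2$. All queues are
heaviest-first.
\begin{itemize}[itemsep=0pt]
\item In the first half, the price of $X_{ij}$ in layer $\ell$ is $\phi$ if $X_{ij}$ is full
of $\ell$-heavy packets, and $0$ otherwise. Define the perturbed weight of $Q_{ij}$ by
\eqref{eq:perturbed} with these prices. Each input port serves its queue of largest perturbed
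weight, provided that this weight is positive.
\item In the second half, the output queues are priced as in Section~\ref{sec:algorithm},
using \eqref{eq:price} with $m=1$, $\mu=\phi$, and $a=\phi^3$. Define the perturbed weight of
$X_{ij}$ by \eqref{eq:perturbed} with its own head weight. Each output port serves its
crosspoint queue of largest perturbed weight, provided that this weight is positive.
\end{itemize}
The prices of the output queues are zero at the beginning of every step, and empty crosspoint
queues have price zero. So this switch also eventually becomes empty.

\begin{theorem}\label{thm:crossbar}
The above algorithm is $\phi^5$-competitive for weighted packets in buffered crossbar
switches, where $\phi^5<11.1$.
\end{theorem}

\begin{proof}
Define $G$ and $H$ for the input queues as before. Define $G'$ and $H'$ in the same way for
the crosspoint queues. That is, $G'$ is the total weight that the algorithm moves out of them,
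and $H'$ is the sum of the algorithm's head weights over the optimum's moves out of them.
Lemma~\ref{lem:input} still gives $\OPT\le G+H$.

Consider the first halves of the cycles. Let $V$ be the total perturbed weight of the
algorithm's moves. Let $P$ be the sum, over the optimum's moves, of the price of the receiving
crosspoint queue integrated over all layers. Each input port makes a choice of maximum
non-negative perturbed weight, where staying idle has weight $0$. As in \eqref{eq:heads}, this
gives $H\le V+P\le\phi V+P$.

In $G+\phi V$, an $\ell$-heavy packet moved at price $\pi$ contributes $1+\phi-\phi\pi$ to
layer $\ell$. This is $0$ if the crosspoint queue is full of $\ell$-heavy packets, and
$\phi^2$ otherwise. Moves of the latter kind are exactly those that raise the number of
$\ell$-heavy packets in the queue. Since the queue ends up empty, they are as many as the
$\ell$-heavy packets moved out of it. Hence $G+\phi V=\phi^2G'$.

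To bound $P$, fix a crosspoint queue and a layer $\ell$. Mark the packets that enter the
optimum's copy while the algorithm's copy is full of $\ell$-heavy packets. Apply
Lemma~\ref{lem:queue}, integrate over $\ell$, and sum over the crosspoint queues. This gives
$P\le\phi\,(G'+H')$. Altogether,
\[
   \OPT\le(\phi^2+\phi)\,G'+\phi H'=\phi\,\big(\phi^2G'+H'\big).
\]

Now consider the second halves. Each output port makes a choice of maximum non-negative
perturbed weight, so \eqref{eq:heads} holds for $H'$ with $\mu=\phi$. Adding
$\phi^2G'=\phi^2\sum_j\int_0^\infty|I_j(\ell)|\dd\ell$, and using $\phi^2+\phi=\phi^3$, we get
\[
   \phi^2G'+H'\le\sum_j\int_0^\infty\bigg[\sum_{\tau\in I_j(\ell)}
   \big(\phi^3-\phi\,\pi_j(\tau,\ell)\big)+\sum_{\tau\in O_j}\pi_j(\tau,\ell)\bigg]\dd\ell .
\]
Lemmas~\ref{lem:charge} and~\ref{lem:transmit} concern only the output queues, so they apply
with $m=1$, $a=\phi^3$, and $\lambda=\phi^2$. They bound the integrand by
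$\frac{\phi^3\cdot\phi^2}{\phi^2-1}\,T_j(\ell)=\phi^4\,T_j(\ell)$. By \eqref{eq:alg},
$\OPT\le\phi^5\cdot\ALG$.
\end{proof}

\section{Conclusion and Open Questions}

We showed that the optimal deterministic competitive ratio for weighted packets in CIOQ
switches tends to $c^*=3.146\ldots$ as the output buffers grow, and is at most $4$ on every
switch. The algorithm prices each output queue layer by layer, and schedules matchings by
weight minus price. The hard instance shows that both terms in our bound on the optimum are
needed: the optimum can deliver every packet that the algorithm moves, and also a full buffer
of packets that it declines.

Several questions remain. The most immediate is whether $c^*$ is achievable for output queues
of every size. Our analysis treats the cycles of a step one at a time, and planning them
together may help when the queues are small. Next, the hard instance relies on input queues of
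capacity one and on predicting the algorithm's moves. Large input queues or randomization may
therefore allow a smaller ratio. Finally, the optimal ratios for FIFO switches and for buffered
crossbar switches are still open.

\end{document}
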